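\documentclass{article}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\Hyp}{\mathscr{H}}
\newcommand{\Kscr}{\mathscr{K}}
\newcommand{\Lscr}{\mathscr{L}}
\newcommand{\Sfr}{\mathfrak{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Gbar}{\overline{G}}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{dfn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{notation}[theo]{Notation}

\begin{document}

\title{Lifting Subgroups of Reflection Groups along the Lower Central Series of the Pure Braid Group; the Order of the Obstruction}
\author{Claude}
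\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W$ be a complex reflection group with braid group $B$ and pure braid group $P$. Beck computed the order of the class of $B/[P,P]$ in $H^2(W,P/[P,P])$. We extend his theorem to all subgroups $G$ of $W$ and to the whole lower central series $(\Gamma_kP)_{k\geq 1}$. Let $c$ be the least dimension of a space spanned by roots on which its stabilizer in $G$ acts nontrivially. We prove that $G$ lifts to $B/\Gamma_kP$ if and only if $k\leq c$, and we compute the exact order of the obstruction class that appears in $H^2(G,\Gamma_cP/\Gamma_{c+1}P)$. Beck's theorem is the case $G=W$, in which $c=1$. For a Weyl group, the criterion says that $G$ lifts if and only if $|G|$ is prime to $k!$. In particular we classify, for all $n$ and $k$, the finite subgroups of the quotients $B_n/\Gamma_kP_n$ of the classical braid groups.
\end{abstract}

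\noindent\textbf{Mathematics Subject Classification (2020).} 20F36, 20F55, 20F14, 20J06.

\section*{Introduction}

Throughout, $V$ is a complex vector space of finite dimension and $W\subset \GL(V)$ is a finite group generated by complex reflections. We write $\Hyp$ for its set of reflecting hyperplanes and $X$ for the complement of their union. The group $W$ acts freely on $X$. The pure braid group $P=\pi_1(X)$ is therefore a normal subgroup of the braid group $B=\pi_1(X/W)$, with quotient $W$. Put $\Gamma_1P=P$ and $\Gamma_{k+1}P=[P,\Gamma_kP]$. For each $k\geq1$ we get an extension
\begin{equation}\label{ext}
1\longrightarrow P/\Gamma_kP\longrightarrow B/\Gamma_kP\longrightarrow W\longrightarrow 1 .
\end{equation}

A \emph{root} is a linear form on $V$ whose kernel belongs to $\Hyp$, and a \emph{root space} is a subspace of $V^*$ spanned by roots. For a subgroup $G$ of $W$ and a root space $U$, let $G_U$ be the stabilizer of $U$ in $G$ and let $\Gbar_U$ be its image in $\GL(U)$. When $G\neq 1$ we set
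\[
\ell(G)=\min\{\dim U \mid \Gbar_U\neq 1\}
\qquad\text{and}\qquad
\kappa(G)=\mathrm{lcm}\{\,|\Gbar_U| \mid \dim U=\ell(G)\}.
\]
We call $\ell(G)$ the \emph{depth} of $G$, and we give infinite depth to the trivial group.

Our main result (Theorem~\ref{theo-main}) says that (\ref{ext}) splits over $G$ exactly when $k\leq \ell(G)$. Moreover, for $c=\ell(G)$ there is a canonical conjugacy class of splittings modulo $\Gamma_cP$, and the obstruction to lifting them one step further is an element of order exactly $\kappa(G)$ in
\[
H^2(G,\Gamma_cP/\Gamma_{c+1}P).
\]
The group $W$ itself has depth $1$, and its obstruction is the class of $B/[P,P]$. This case is the theorem of Beck~\cite{beck}, and $\kappa(W)$ is the integer introduced by Marin~\cite{marin1}.

The closest later results are the following. For $k=2$, torsion in $B/[P,P]$ was studied by Gon\c{c}alves, Guaschi and Ocampo~\cite{ggo1} and by Marin~\cite{marin2}, and the splitting criterion for all $G$ and $W$ is due to Beck and Marin~\cite[Theorem~2]{bm}. For $k=3$ and $W=\Sfr_n$, Gon\c{c}alves, Guaschi and Ocampo found the orders of the torsion elements~\cite{ggo2} and embedded every group $G$ of order prime to $6$ in $B_{|G|}/\Gamma_3P_{|G|}$~\cite{ggo3}. They left open whether the least possible number of strands is the least degree of a faithful permutation action of $G$. Corollary~\ref{cor-weyl} shows that it is, and proves the corresponding statement for every $k$. In the opposite direction, Linnell and Schick~\cite{ls} proved that $B_n/\Gamma_kP_n$ is torsion-free for large $k$. Graff's theorem on homotopy braid groups~\cite{graff} implies that $B_n/\Gamma_pP_n$ has no element of prime order $p$, which is the ``only if'' half of our criterion for $W=\Sfr_n$. We know of no earlier splitting criterion covering all subgroups and all $k$, even for $\Sfr_n$.

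Section~\ref{sec-reflection} concerns reflection groups only. It shows that the depth of $G$ and each prime power dividing $\kappa(G)$ are visible on a subarrangement taken from a list of four models (Proposition~\ref{prop-models}). This is the only place where the proof of the theorem uses the Shephard--Todd classification. Section~\ref{sec-braid} decomposes the lower central quotients of $P$ along root spaces and computes the obstruction for each model (Proposition~\ref{prop-obstruction}). Section~\ref{sec-cohom} combines these results by means of Shapiro's lemma, following the way Beck used it for $P/[P,P]$. Section~\ref{sec-tables} contains tables, including the level at which torsion disappears for each irreducible $W$.

\begin{notation}[Two central series]
The quotients $P/\Gamma_kP$ are not assumed to be torsion-free. For a finitely generated group $Q$, we therefore also use the group $\Delta_kQ$ of elements having a positive power in $\Gamma_kQ$. The $\Delta_kQ$ form a central series, $Q/\Delta_kQ$ is torsion-free, and $\Delta_kQ/\Delta_{k+1}Q$ is a lattice in $(\Gamma_kQ/\Gamma_{k+1}Q)\otimes\QQ$. The letter $F$ stands for either $\Gamma$ or $\Delta$, and $\gr_kQ=F_kQ/F_{k+1}Q$. The two series agree for the classical pure braid groups~\cite{fr}.
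\end{notation}

We write $\Lscr$ for the set of root spaces and $\UU_n$ for the group of $n$-th roots of unity. Paths are composed from left to right.

\section{Depth of Subgroups of Reflection Groups}\label{sec-reflection}

The inequality $\ell(G)\geq2$ means that an element of $G$ which stabilizes the line of a root fixes that root. We use this constantly. We begin with an upper bound for the depth.

\begin{lem}[Elements of prime order]\label{lem-prime}
An element $g\in W$ of prime order $p$ stabilizes a nonzero root space of dimension at most $p-1$ in which it has no nonzero fixed vector. Hence $\ell(G)\leq p-1$ for every prime $p$ dividing $|G|$.
\end{lem}

\begin{proof}
By Steinberg's theorem~\cite[Theorem~1.5]{steinberg}, the pointwise stabilizer of $V^g$ is generated by reflections. It contains $g$, so some root $\alpha$ vanishes on $V^g$. Then $\alpha+g\alpha+\dots+g^{p-1}\alpha=0$, and the span of the $g^i\alpha$ has the required properties.
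\end{proof}

\begin{dfn}[Models]\label{dfn-models}
A \emph{model} is one of the following pairs $(\Kscr,h)$, in which $\Kscr$ is a hyperplane arrangement and $h$ is a linear automorphism preserving it.
\begin{itemize}
\item[(A)] $\Kscr$ consists of the origin of $\CC$, and $h\neq1$ is a root of unity.
\item[(B)] $\Kscr$ consists of the $q$ lines $x^q=y^q$ of $\CC^2$, with $q\geq3$ odd, and $h=\mathrm{diag}(\lambda,\mu)$, where $\lambda$, $\mu$ and $\mu/\lambda$ all have order $q$.
\item[(C)] $\Kscr$ is the reflection arrangement of type $A_{p-1}$ in $\CC^{p-1}$, with $p$ an odd prime, and $h$ is a $p$-cycle.
\item[(D)] $\Kscr$ is the reflection arrangement of $G_{24}$ in $\CC^3$, and $h\in G_{24}$ has order $7$.
\end{itemize}
The \emph{rank} of a model is the dimension of the ambient space, and its \emph{order} is the order of $h$. We say that $G$ \emph{contains} the model if there are $g\in G$ and a $g$-stable subset $\Hyp'\subset\Hyp$ such that the pair induced by $(\Hyp',g)$ on $V/\bigcap_{H\in\Hyp'}H$ is linearly isomorphic to $(\Kscr,h)$.
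\end{dfn}

\begin{lem}[Root planes]\label{lem-plane}
Assume that $\ell(G)\geq2$, and let $U$ be a root space of dimension $2$. Then $\Gbar_U$ is cyclic of odd order. If the two eigenvalues of some $g\in G_U$ on $U$ have the same order $q>1$, then $G$ contains a model (B) of order $q$.
\end{lem}

\begin{proof}
The order of $G$ is odd by Lemma~\ref{lem-prime}. A scalar in $\Gbar_U$ stabilizes the line of a root, so it equals $1$. Thus $\Gbar_U$ embeds in $\mathrm{PGL}_2(\CC)$, whose finite subgroups of odd order are cyclic. For the same reason, the ratio of the eigenvalues of $g$ has order $q$. A root $\alpha\in U$ is not an eigenvector of $g$, because $1$ is not an eigenvalue. So $\alpha=x-y$ for a basis $(x,y)$ of eigenvectors, and the orbit of $\ker\alpha$ under $g$ is the arrangement $x^q=y^q$.
\end{proof}

\begin{prop}[Existence of models]\label{prop-models}
Let $G\neq1$ have depth $c$, let $U$ be a root space of dimension $c$, and let $q>1$ be the order of a Sylow $p$-subgroup of $\Gbar_U$. Then $G$ contains a model of rank $c$ whose order is divisible by $q$.
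\end{prop}

\begin{proof}
If $c=1$, the group $\Gbar_U$ is cyclic and a generator gives a model (A). Assume $c\geq2$. By Lemma~\ref{lem-prime}, we have $c\leq p-1$.

The space $U$ is a direct sum of root spaces of the irreducible factors of $W$, each stable under $G_U$. By minimality of $c$, only one of them is nonzero. Replacing $G$ by its image in the corresponding factor changes neither $c$ nor $\Gbar_U$, and a model contained in the image is contained in $G$. So we may assume $W$ irreducible. Among the elements of $G_U$ of $p$-power order, choose $g$ with the largest order on $U$. If $c=2$, this order is $q$ by Lemma~\ref{lem-plane}.

\smallskip
\emph{The infinite series.} Let $W=G(de,e,r)$, with coordinates $z_1,\dots,z_r$. Up to scalars, the roots are the $z_i-\xi z_j$ with $i\neq j$ and $\xi\in\UU_{de}$, together with the $z_i$ if $d>1$. If the permutation underlying $g$ has a cycle of length $n>1$, then $g^n$ multiplies all coordinates of this cycle by the product of the coefficients of $g$ along the cycle. It therefore stabilizes the line of some root $z_i-z_j$. Hence
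\begin{equation}\label{cycle}
\text{the coefficients of $g$ along each cycle of length $>1$ have product $1$.}
\end{equation}
Let $S=\{i\mid z_i\in U\}$. Declare two distinct indices $i,j\notin S$ equivalent if $U$ contains some $z_i-\xi z_j$, and call \emph{blocks} the classes with at least two elements. Then
\[
U=\langle z_i,\ i\in S\rangle\oplus\bigoplus_{T\text{ block}}U_T ,
\]
where $U_T$ has dimension $|T|-1$ and is spanned by its root lines, of which there is exactly one for each pair of indices in $T$. In particular, an element of $G_U$ fixing all the indices of $T$ acts trivially on $U_T$. Since $\dim U<p$, the element $g$ fixes each index of $S$ and stabilizes each block.

Suppose that $g$ moves an index of some block $T$. Then $|T|\geq p$, so $|T|=p$, $U=U_T$ and $c=p-1$. The group $\Gbar_U$ is a subquotient of $\Sfr_p$, so $q=p$. Fix $i\in T$. By (\ref{cycle}), $g$ permutes cyclically the $p$ independent forms $g^jz_i$. Their differences are roots, and they give a model (C).

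Otherwise $g$ acts trivially on all the $U_T$. Let $I\supset S$ be the set of indices fixed by $g$, and write $gz_i=\lambda_iz_i$ for $i\in I$. Some $\lambda_i$ with $i\in S$ differs from $1$. So $z_i$ is not a root, which means that $d=1$, and (\ref{cycle}) gives $\prod_{i\in I}\lambda_i=1$. The orders of the $\lambda_i$ are powers of $p$, so the largest one, say $q'$, occurs for at least two indices $i,j$. The plane $\langle z_i,z_j\rangle$ is a root space, since $e>1$. Hence $c=2$, and Lemma~\ref{lem-plane} gives a model (B) of order $q'$. Finally $q$, being the order of $g$ on $U$, divides $q'$.

\smallskip
\emph{Exceptional groups, $c=2$.} By Lemma~\ref{lem-plane}, we may assume that exactly one eigenvalue of $g$ on $U$ has order $q$. Then $\det(g|_U)$ has order $q$, and $g^{q/p}$ acts on $U$ as a reflection. As $G$ contains no reflection of $V$, the rank of $W$ is at least $3$. The group $W$ and its root spaces are then defined over a field $K$ among
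\[
\QQ,\quad \QQ(i),\quad \QQ(\sqrt{-3}),\quad \QQ(\sqrt5),\quad \QQ(\sqrt{-7}),\quad \QQ(\sqrt{-3},\sqrt5)
\]
(see~\cite{lt}). Since $q$ is odd and $\det(g|_U)\in K$, we get $q=3$. Apply Lemma~\ref{lem-prime} to an element of order $3$ of $G$. The resulting root space is a plane because $c=2$, and both eigenvalues on it have order $3$. Lemma~\ref{lem-plane} gives a model (B) of order $3$.

\smallskip
\emph{Exceptional groups, $c\geq3$.} Now $p\geq5$ and $W$ has rank at least $3$. The possible pairs $(W,p)$ are listed in Table~\ref{table-sylow}. Let $h\in G$ have order $p$.

If $W$ is $G_{23}$, $G_{27}$ or $G_{30}$, then $h$ lies in a reflection subgroup of type $I_2(5)$ or $I_2(5)\times I_2(5)$. It acts nontrivially on a root plane, contrary to $c\geq3$. If $W=G_{24}$, then $c=3$ and $q=7$, and $h$ gives the model (D).

In the remaining cases, the cyclotomic polynomial $\Phi_p$ is irreducible over $K$. Since $\Gbar_U$ has an element of order $p$, we get $c=p-1$. We also have $q=p$. Indeed $p^2$ divides $|W|$ only for $(G_{37},5)$, and by Minkowski's bound a finite $p$-subgroup of $\GL_{p-1}(\QQ)$ has order at most $p$. If $W\neq G_{32}$, then $h$ lies in a reflection subgroup whose factors have type $A_{p-1}$. One of its components is a $p$-cycle, which gives a model (C).

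It remains to treat $W=G_{32}$ and $p=5$. Suitably normalized roots of $W$ form a $W$-stable root system of type $E_8$ for the real part $(\ ,\ )$ of an invariant hermitian product (see~\cite{basak}). Take one of them, $\alpha_0$, with $(\alpha_0,\alpha_0)=2$, and put $\alpha_i=h^i\alpha_0$ for $i\in\ZZ/5$. The characteristic polynomial of $h$ is $\Phi_5$, so $\sum\alpha_i=0$ and
\[
(\alpha_0,\alpha_1)+(\alpha_0,\alpha_2)=-1 .
\]
Both terms lie in $\{0,\pm1\}$. Replacing $h$ by $h^2$ if necessary, we have $(\alpha_0,\alpha_1)=-1$, so the $\alpha_i+\alpha_{i+1}$ are roots. The $\alpha_i$ span a complex space of dimension $4$, since $c=4$. Thus $z_i-z_{i+1}\mapsto\alpha_i$ identifies the model (C) of order $5$ with the arrangement of the ten roots $\alpha_i$ and $\alpha_i+\alpha_{i+1}$.
\end{proof}

\begin{rem}[Large depth]
By the list of models, $\kappa(G)=7$ when $\ell(G)=3$. When $4\leq\ell(G)<\infty$, the integer $\ell(G)+1$ is prime and equals $\kappa(G)$.
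\end{rem}

\section{Lower Central Quotients of Pure Braid Groups}\label{sec-braid}

We need braid groups for actions which may not be free. Let a finite group $C$ act linearly on the complement $Y$ of an arrangement, with base point $y_0$ and fundamental group $Q$. Let $B(Y,C)$ be the group of pairs $(\gamma,g)$, where $g\in C$ and $\gamma$ is a homotopy class of paths from $y_0$ to $gy_0$, with product $(\gamma,g)(\gamma',g')=(\gamma\cdot g\gamma',gg')$. It is an extension of $C$ by $Q$, functorial for equivariant maps. For $G\subset W$, the group $B(X,G)$ is the inverse image of $G$ in $B$.

\begin{dfn}[Liftings and obstructions]
A \emph{lifting of level $k$} of $C$ is a group homomorphism $s:C\to B(Y,C)/F_kQ$ which is a section of the projection. The inverse image of $s(C)$ in $B(Y,C)/F_{k+1}Q$ is an extension of $C$ by $\gr_kQ$. Its class
\[
o(s)\in H^2(C,\gr_kQ)
\]
is the \emph{obstruction} of $s$.
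\end{dfn}

The class $o(s)$ vanishes if and only if $s$ comes from a lifting of level $k+1$. It is unchanged when $s$ is conjugated by an element of $Q$. If $C=\langle h\rangle$ is cyclic of order $q$ and $N=1+h+\dots+h^{q-1}$, then $H^2(C,M)=M^C/NM$, and the class of an extension is represented by $b^q$ for any preimage $b$ of $h$.

\subsection{Decomposition along Root Spaces}

For $U\in\Lscr$, let $U^\circ\subset V$ be the common kernel of the elements of $U$. Let $X_U$ be the complement in $V/U^\circ$ of the kernels of the roots lying in $U$, and let $P_U$ be its fundamental group. The projection $X\to X_U$ induces
\[
\pi_U:B(X,G_U)\longrightarrow B(X_U,\Gbar_U),
\]
which sends $P$ to $P_U$. When $\Gbar_U=1$, the target of $\pi_U$ is $P_U$ itself.

The next lemma rests on a familiar use of retractions onto local arrangements, as in~\cite{ps,lofwall}.

\begin{lem}[The decomposition]\label{lem-decomp}
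For each $k\geq1$ there is a decomposition $\gr_kP=\bigoplus_{U\in\Lscr}M_{k,U}$ with the following properties.
\begin{itemize}
\item[(i)] $M_{k,U}=0$ unless $1\leq \dim U\leq k$.
\item[(ii)] $wM_{k,U}=M_{k,wU}$ for $w\in W$. If $w$ acts trivially on $U$, it acts trivially on $M_{k,U}$.
\item[(iii)] $\pi_U$ kills $M_{k,U'}$ for $U'\not\subset U$, and identifies $\bigoplus_{U'\subset U}M_{k,U'}$ with $\gr_kP_U$.
\item[(iv)] If $\dim U\geq k$, the natural map $P_U/F_kP_U\to\prod_{U'\subsetneq U}P_{U'}/F_kP_{U'}$ is injective.
\end{itemize}
\end{lem}

\begin{proof}
Let $D$ be a small ball centred at a generic point of $U^\circ$. The map $D\cap X\to X_U$ is a homotopy equivalence, so $P\to P_U$ has a section $\iota_U$. Put $\varepsilon_U=\iota_U\pi_U:P\to P$. The group $H_1(X)$ has a basis of meridians $(x_H)_{H\in\Hyp}$, permuted by $W$. The map $\varepsilon_U$ fixes $x_H$ if the roots of $H$ lie in $U$, and kills it otherwise.

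Take first $F=\Gamma$. The group $\gr_kP$ is spanned by the iterated brackets of $k$ meridians. Let $M_{k,U}$ be the span of the brackets for which the $k$ corresponding roots span $U$. Then $\varepsilon_U$ is the identity on $M_{k,U'}$ if $U'\subset U$, and is zero on it otherwise. The sum of the $M_{k,U}$ is direct: given a nontrivial relation $\sum m_U=0$, applying $\varepsilon_U$ for a minimal $U$ with $m_U\neq0$ gives a contradiction. Properties (i) and (ii) are clear. Property (iii) holds because $\varepsilon_U$ is the projection onto $\bigoplus_{U'\subset U}M_{k,U'}$ and $\pi_U\iota_U=\mathrm{id}$.

By induction on $\dim U$, the projection onto $M_{k,U}$ is an integral combination of the $\varepsilon_{U'}$. These preserve the lattice $\Delta_kP/\Delta_{k+1}P$ of $(\Gamma_kP/\Gamma_{k+1}P)\otimes\QQ$. The lattice therefore inherits a decomposition satisfying (i)--(iii).

For (iv), let $x\in F_jP_U\setminus F_{j+1}P_U$ with $j<k$. By (iii) and (i), its class has a nonzero component in some $M_{j,U'}$ with $U'\subsetneq U$. Its image in $P_{U'}/F_kP_{U'}$ is then nontrivial.
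\end{proof}

\subsection{The Obstruction of a Model}

In this subsection $F=\Delta$. We fix a model $(\Kscr,h)$, with complement $Y$, and we put $Q=\pi_1(Y)$ and $C=\langle h\rangle$.

\begin{prop}[Obstruction of a model]\label{prop-obstruction}
If the model has rank $c$ and order $q$, then the obstruction of every lifting of level $c$ of $C$ has order $q$.
\end{prop}

For the model (A), the group $B(Y,C)=\pi_1(\CC^\times/\UU_q)$ is infinite cyclic, so its class generates $H^2(C,\ZZ)=\ZZ/q$. We treat the three other models in turn.

\subsubsection{The plane model}

Let $\zeta=\exp(2i\pi/q)$. Changing the generator of $C$, we may assume that $h=\mathrm{diag}(\zeta^m,\zeta^{m+1})$, with $m$ and $m+1$ prime to $q$. Take $y_0=(1,0)$. In the affine line $x=1$, let $t_j$ ($j\in\ZZ/q$) be the loop which goes radially towards $y=\zeta^j$, turns counterclockwise around this point and comes back. The product $z=t_0t_1\cdots t_{q-1}$ is a large counterclockwise circle of this line. In $Y$ it is freely homotopic, hence equal, to the central loop $\theta\mapsto e^{2i\pi\theta}y_0$. We have the usual presentation of the group of a pencil of lines,
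\[
Q=\langle t_0,\dots,t_{q-1}\mid z\text{ is central}\rangle .
\]
So $Q$ is the product of $\ZZ$ and a free group, its two series agree, and $\gr_2Q$ is the quotient of $\Lambda^2\ZZ^q$ by the elements $(\sum_i t_i)\wedge t_j$.

Let $\delta\in B(Y,C)$ be the element above $h$ given by the path $\theta\mapsto e^{2i\pi m\theta/q}y_0$. Then $\delta^q=z^m$. The homotopy $(\theta,\tau)\mapsto e^{2i\pi m\theta/q}\,t_{j+1}(\tau)$ shows that $\delta t_j\delta^{-1}=t_{j+1}$. Put $b=t_0^{-m}\delta$. Using the identity $x^ny^n=(xy)^n[x,y]^{n(n-1)/2}$, valid in nilpotent groups of class $2$, we get
\[
b^q=t_0^{-m}t_1^{-m}\cdots t_{q-1}^{-m}z^m\equiv\prod_{0\leq i<j<q}[t_i,t_j]^{m(m+1)/2}\pmod{\Gamma_3Q}.
\]
Thus $h\mapsto b$ is a lifting of level $2$. It is the only one up to conjugation by $Q$, since $\gr_1Q=\ZZ C$ has trivial $H^1$.

Consider the alternating form $f$ on $\ZZ^q$ with $f(t_j,t_{j+1})=1$ for all $j\in\ZZ/q$, and $f(t_i,t_j)=0$ for $i-j\neq\pm1$. It is $C$-invariant and $\sum t_i$ lies in its radical. So it defines a map $\gr_2Q\to\ZZ$ which sends $N\gr_2Q$ into $q\ZZ$. Its value on $b^q$ is $(q-2)m(m+1)/2$, which is prime to $q$. The obstruction therefore has order $q$.

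\subsubsection{The symmetric model}

Here $q=p$ is prime, so we only have to show that the obstruction is nonzero. This can be deduced from~\cite{graff}, since the pure homotopy braid group on $p$ strands is nilpotent of class $p-1$. We give a short direct proof.

If an obstruction vanishes, there is a braid $\beta\in B_p$ above a $p$-cycle with $\beta^p\in\Gamma_pP_p$. Let $\rho:B_p\to\GL_{p-1}(\ZZ[t^{\pm1}])$ be the reduced Burau representation. At $t=1$ it is the reflection representation of $\Sfr_p$. So $\rho$ is trivial modulo $t-1$ on $P_p$, and hence trivial modulo $(t-1)^p$ on $\Gamma_pP_p$. The image $A$ of $\rho(\beta)$ over $R=\ZZ[t]/(t-1)^p$ thus satisfies $A^p=1$. Over the local ring $R\otimes\CC$, the matrix $A$ is diagonalizable with eigenvalues in $\UU_p$. Setting $t=1$ shows that these are the primitive $p$-th roots of unity, each occurring once. Therefore $\det(1-A)=p$ in $R$.

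On the other hand, Burau's formula for the Alexander polynomial~\cite[Theorem~3.11]{birman} gives
\[
\det(1-\rho(\beta))=(1+t+\dots+t^{p-1})\,D(t)\qquad\text{with } D\in\ZZ[t^{\pm1}].
\]
Setting $t=1$ yields $D(1)=1$. Reducing modulo $p$, we obtain $0=(t-1)^{p-1}$ in $\FF_p[t]/(t-1)^p$, which is false.

\subsubsection{The model of type $G_{24}$}

Again we only have to show that the obstruction is nonzero. Cohomology is taken with integer coefficients.

Let $\Lambda$ be the exterior algebra over $\ZZ$ on the set $\Kscr$, and let $\partial$ be the graded derivation sending each generator to $1$. Let $J$ be the ideal generated by the elements $\partial(uvw)=(v-u)(w-u)$, where $u,v,w\in\Kscr$ have linearly dependent roots. We use the theorems of Brieskorn and Orlik--Solomon~\cite[Chapters~3 and~5]{ot} in the following form. The ring $H^*(Y)$ is a quotient of $\Lambda/J$ to which $\partial$ descends. It vanishes in degrees greater than $3$. Finally, $H^j(Y)$ is a direct sum of free abelian groups indexed by the root spaces of dimension $j$, which $C$ permutes accordingly.

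The characteristic polynomial of $h$ is irreducible over the field of definition $\QQ(\sqrt{-7})$. So $h$ stabilizes no root line and no root plane, and
\begin{equation}\label{free}
H^1(Y)\text{ and }H^2(Y)\text{ are free $\ZZ C$-modules.}
\end{equation}

\begin{lem}[An invariant of degree three]\label{lem-omega}
There is a $C$-invariant element $\omega$ of degree $3$ in $\Lambda/J$ whose image in $H^3(Y)$ does not lie in $NH^3(Y)$.
\end{lem}

\begin{proof}
We have $G_{24}=\{\pm1\}\times\GL_3(\FF_2)$, and the reflections are the opposites of the $21$ transvections. Thus $\Kscr$ is indexed by the flags of the Fano plane. Take $\ZZ/7$ as the set of points and the translates of $L=\{1,2,4\}$ as the lines. Up to conjugacy and change of generator, $h$ is the translation by $1$. Let $a_i$, $a'_i$, $a''_i$ be the flags with point $i$ and with line $L+i-1$, $L+i-2$, $L+i-4$ respectively.

Two transvections with the same centre or the same axis commute, so the corresponding roots are orthogonal. The four flags adjacent to a given flag therefore have their roots in a plane. Applying this to $a'_{i+1}$ and to $a''_{i+3}$, we find that each of the sets
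\[
\{a_i,\,a_{i+1},\,a''_{i+1},\,a''_{i+3}\}\qquad\text{and}\qquad\{a_i,\,a_{i+3},\,a'_{i+1},\,a'_{i+3}\}
\]
has its roots in a plane.

Suppose that $\{x,u_1,u_2\}$ and $\{x,u_3,u_4\}$ are dependent triples, and put $v_j=u_j-x$. Then $v_1v_2$ and $v_3v_4$ lie in $J$, and hence so does
\[
\partial(u_1u_2u_3u_4)=(v_2-v_1)(v_3-v_1)(v_4-v_1).
\]
We use this with the triples $\{a''_3,a_0,a_1\}$, $\{a''_3,a_2,a_3\}$, and with the triples $\{a'_3,a_0,a_3\}$, $\{a'_3,a_2,a_5\}$. It follows that $\partial(a_ia_ja_ka_l)\in J$ whenever $\{i,j,k,l\}$ is a translate of $\{0,1,2,3\}$ or of $\{0,2,3,5\}$.

Put $\eta=a_0a_2$ and $\omega=a_0\,N\eta$. We have $\partial\eta=(h^2-1)a_0$, so $\partial N\eta=0$ and $\partial\omega=N\eta$. Moreover
\[
(h^2-1)\omega=(a_2-a_0)N\eta=\sum_{i\in\ZZ/7}\partial(a_0a_2a_ia_{i+2}).
\]
The terms $i=0,2,5$ are zero. For $i=1,6$ the set of indices is a translate of $\{0,1,2,3\}$, and for $i=3,4$ it is a translate of $\{0,2,3,5\}$. Since $h^2$ generates $C$, the element $\omega$ is invariant modulo $J$.

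Suppose that $\omega=N\omega'$ in $H^3(Y)$. Applying $\partial$ gives $N(\eta-\partial\omega')=0$. By (\ref{free}), $\eta-\partial\omega'=(h^2-1)\theta$ for some $\theta\in H^2(Y)$. Applying $\partial$ again gives $(h^2-1)(a_0-\partial\theta)=0$. By (\ref{free}), $a_0-\partial\theta=Ny$ for some $y\in H^1(Y)$. A last application of $\partial$ gives $1=7\,\partial y$ in $\ZZ$, a contradiction.
\end{proof}

Write $Q_k=Q/\Delta_kQ$. We claim that
\begin{equation}\label{kernel}
\ker\bigl(H^2(Q_k)\to H^2(Y)\bigr)=\ker\bigl(H^2(Q_k)\to H^2(Q_{k+1})\bigr).
\end{equation}
Indeed $H^2(Q)$ injects into $H^2(Y)$. By the five-term exact sequence, a class in the left-hand side is the transgression of a $Q$-invariant homomorphism $\Delta_kQ\to\ZZ$. Such a homomorphism kills $\Gamma_{k+1}Q$, hence also $\Delta_{k+1}Q$. The class is therefore a transgression for $Q_{k+1}\to Q_k$, and it dies in $H^2(Q_{k+1})$. The other inclusion is obvious.

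Since $H^*(Q_2)=\Lambda$, the case $k=2$ of (\ref{kernel}) shows that $J$ maps to zero in $H^*(Q_3)$. So $\omega$ defines a $C$-invariant class in $H^3(Q_3)$. The case $k=3$, together with the surjectivity of $\Lambda\to H^*(Y)$, shows that the image of $H^2(Q_3)$ in $H^2(Q_4)$ is isomorphic to $H^2(Y)$. By (\ref{free}),
\begin{equation}\label{zero}
\text{the map }H^2(C,H^2(Q_3))\to H^2(C,H^2(Q_4))\text{ is zero.}
\end{equation}

Suppose now that $C$ has a lifting of level $4$. We follow $\omega\in E_2^{0,3}$ in the Hochschild--Serre spectral sequence of the extension $B(Y,C)/\Delta_4Q$ of $C$ by $Q_4$.
\begin{itemize}
\item The class $\omega$ comes from the spectral sequence for $Q_3$, so $d_2\omega=0$ by (\ref{zero}).
\item The class $d_3\omega$ lies in a subquotient of $H^3(C,H^1(Q_4))=H^3(C,H^1(Y))$, which is zero by (\ref{free}).
\item The extension splits, so no nonzero differential reaches the row $E^{*,0}$. Thus $d_4\omega=0$.
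\end{itemize}
So $\omega$ is a permanent cycle. The group $C$ acts freely on $Y$, and by naturality $\omega$ is also a permanent cycle in the spectral sequence $H^i(C,H^j(Y))\Rightarrow H^{i+j}(Y/C)$. The same holds for $u^n\omega$, where $u$ generates $H^2(C,\ZZ)$ and $n\geq1$. By Lemma~\ref{lem-omega}, $u^n\omega$ is nonzero in $E_2^{2n,3}\cong H^3(Y)^C/NH^3(Y)$. It is never a boundary, because $H^j(Y)=0$ for $j>3$. Hence $H^{2n+3}(Y/C)\neq0$ for all $n\geq 1$. This is impossible, since $Y/C$ is a manifold of real dimension $6$. The proof of Proposition~\ref{prop-obstruction} is complete. \qed

\section{The Order of the Obstruction}\label{sec-cohom}

We return to an arbitrary complex reflection group $W$. Let $G\neq1$ be a subgroup of depth $c$. A lifting $s:G\to B/F_kP$ is called \emph{normalized} if, for every root space $U$ with $\dim U<c$, the homomorphism
\[
\pi_U\circ s:G_U\longrightarrow P_U/F_kP_U
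\]
is trivial. This condition is invariant under conjugation by $P$. It holds automatically when $F=\Delta$, since the target is then torsion-free.

\begin{theo}[Liftings and order of the obstruction]\label{theo-main}
Let $W$ be a complex reflection group, let $G\neq1$ be a subgroup of depth $c$, and let $F$ be either $\Gamma$ or $\Delta$.
\begin{itemize}
\item[(i)] The group $G$ lifts to $B/F_kP$ if and only if $k\leq c$.
\item[(ii)] For $k\leq c$, the normalized liftings of level $k$ form exactly one conjugacy class under $P$.
\item[(iii)] The obstruction of a normalized lifting of level $c$ has order $\kappa(G)$ in $H^2(G,\gr_cP)$.
\end{itemize}
\end{theo}

Since $P/\Delta_kP$ is torsion-free, every finite subgroup of $B/\Delta_kP$ is the image of a lifting. This gives the first corollary.

\begin{cor}[Finite subgroups]\label{cor-finite}
The projection to $W$ induces a bijection from the conjugacy classes of finite subgroups of $B/\Delta_kP$ onto the conjugacy classes of subgroups of $W$ of depth at least $k$. Corresponding subgroups are isomorphic. In particular $B/\Delta_kP$ is torsion-free as soon as $k$ exceeds the rank of $W$.
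\end{cor}

\begin{cor}[Weyl groups]\label{cor-weyl}
Let $W$ be a Weyl group, let $G\neq1$ be a subgroup, and let $p$ be the smallest prime dividing $|G|$. Then $\ell(G)=p-1$ and $\kappa(G)=p$. Thus $G$ lifts to $B/\Gamma_kP$ if and only if $|G|$ is prime to $k!$.

In particular, a finite group embeds in $B_n/\Gamma_kP_n$ if and only if it embeds in $\Sfr_n$ and has order prime to $k!$. Two finite subgroups of $B_n/\Gamma_kP_n$ are conjugate if and only if their images in $\Sfr_n$ are.
\end{cor}

\begin{proof}
Root spaces are defined over $\QQ$, so every prime $p'$ dividing $|\Gbar_U|$ satisfies $p'-1\leq\dim U$. With Lemma~\ref{lem-prime}, this gives $\ell(G)=p-1$. It also shows that $\Gbar_U$ is a $p$-group when $\dim U=p-1$, and this group has order at most $p$ by Minkowski's bound. The last assertions follow from Corollary~\ref{cor-finite}, since $\Delta_kP_n=\Gamma_kP_n$.
\end{proof}

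We prove Theorem~\ref{theo-main} in three steps: localization of the obstruction at root spaces, construction of the liftings, and computation of the order.

\subsection{First step: localization}

By Lemma~\ref{lem-decomp}, $\gr_kP$ is a direct sum of modules induced from the stabilizers $G_U$. Shapiro's lemma~\cite[Proposition~III.6.2]{brown} gives
\begin{equation}\label{shapiro}
H^n(G,\gr_kP)=\bigoplus_{U\in\Lscr/G}H^n(G_U,M_{k,U}).
\end{equation}
The $U$-component of a class is obtained by restricting to $G_U$ and projecting onto $M_{k,U}$.

Let $s$ be a normalized lifting of level $k\leq c$. Let $E$ and $E_U$ be the inverse images of $s(G)$ and $s(G_U)$ in $B/F_{k+1}P$. Assume that $\dim U<c$. Then $G_U$ acts trivially on $M_{k,U}$, and $\pi_U$ maps $E_U$ into $\gr_kP_U$ because $s$ is normalized. Taking the $U$-component, we obtain a homomorphism
\[
\varphi_U:E_U\longrightarrow M_{k,U}
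\]
which extends the projection of $\gr_kP$ onto $M_{k,U}$. Let $\sigma:G\to E$ be a set-theoretic section. The $U$-component of $o(s)$ is represented by the cocycle $(g,g')\mapsto\varphi_U(\sigma(g)\sigma(g')\sigma(gg')^{-1})$ of $G_U$, which is the coboundary of $\varphi_U\circ\sigma$. Hence
\begin{equation}\label{vanish}
\text{the $U$-component of $o(s)$ is zero whenever $\dim U<c$.}
\end{equation}

The maps $\varphi_U$, for $\dim U<c$, have two further properties.
\begin{itemize}
\item[(a)] If $U'\subset U$, then $E_U\subset E_{U'}$, and the $U'$-component of $\pi_U:E_U\to\gr_kP_U$ is the restriction of $\varphi_{U'}$. Indeed $G_U$ acts trivially on $U$, so it stabilizes $U'$, and $X\to X_{U'}$ factors through $X_U$.
\item[(b)] If $b\in E$ lies above $g\in G$ and $x\in E_U$, then $\varphi_{gU}(bxb^{-1})=g\,\varphi_U(x)$. Indeed, represent $b$ by $(\gamma,g)$. As $G_{gU}$ acts trivially on $X_{gU}$, the loop $\pi_{gU}(bxb^{-1})$ is $\bar\gamma\cdot g\pi_U(x)\cdot\bar\gamma^{-1}$, where $\bar\gamma$ is the image of $\gamma$ in $X_{gU}$. The isomorphism $P_U\to P_{gU}$ given by this formula induces the action of $g$ on graded quotients.
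\end{itemize}

\subsection{Second step: construction of the liftings}

We prove (ii) by induction on $k$. For $k=1$ there is nothing to prove. Let $k<c$ and let $s$ be a normalized lifting of level $k$. Every $U$ with $M_{k,U}\neq0$ has dimension less than $c$, so $o(s)=0$ by (\ref{vanish}). Thus there are liftings $t:G\to E$ of level $k+1$ above $s$.

The group $H^1(G,\gr_kP)$ acts simply transitively on their conjugacy classes under $\gr_kP$~\cite[Proposition~IV.2.3]{brown}. By (\ref{shapiro}),
\[
H^1(G,\gr_kP)=\bigoplus_{U\in\Lscr/G,\ \dim U<c}\mathrm{Hom}(G_U,M_{k,U}),
\]
and acting on $t$ by a class adds its $U$-component to $\varphi_U\circ t$. So there is exactly one conjugacy class of liftings $t$ such that $\varphi_U\circ t=0$ for the chosen representatives $U$. By (b), applied with $b=t(g)$, this condition is equivalent to $\varphi_U\circ t=0$ for all $U$ of dimension less than $c$. By (a), it says precisely that $t$ is normalized.

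Hence normalized liftings above $s$ exist and are conjugate to each other. Any normalized lifting of level $k+1$ reduces to a normalized lifting of level $k$, which is conjugate to $s$ by induction. This proves (ii) and the ``if'' part of (i).

\subsection{Third step: the order}

Let $s$ be a normalized lifting of level $c$, and let $\dim U=c$. Let $g\in G_U$ act trivially on $U$. Then $\pi_Us(g)$ lies in $P_U/F_cP_U$. For every root space $U'\subsetneq U$, its image in $P_{U'}/F_cP_{U'}$ is $\pi_{U'}s(g)=1$. By Lemma~\ref{lem-decomp}~(iv), $\pi_Us(g)=1$. Thus $\pi_U\circ s$ factors through a lifting
\[
\bar s:\Gbar_U\longrightarrow B(X_U,\Gbar_U)/F_cP_U .
\]
The image of $o(s)$ in $H^2(G_U,\gr_cP_U)$ is the inflation of $o(\bar s)$, so it is killed by $|\Gbar_U|$. By Lemma~\ref{lem-decomp}~(iii), the same is true of the $U$-component of $o(s)$. The components with $\dim U\neq c$ are zero, by (\ref{vanish}) and Lemma~\ref{lem-decomp}~(i). Therefore the order of $o(s)$ divides $\kappa(G)$.

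Conversely, let $s$ be any lifting of level $c$, normalized or not. Let $q>1$ be the largest power of a prime $p$ dividing $\kappa(G)$. By Proposition~\ref{prop-models}, some $g\in G$ induces a model $(\Kscr,h)$ of rank $c$ whose order is divisible by $q$. Let $Y$ be its complement and $Q=\pi_1(Y)$. The map $X\to Y$ induces a homomorphism
\[
f:B(X,\langle g\rangle)\longrightarrow B(Y,\langle h\rangle)
\]
which sends $F_kP$ into $\Delta_kQ$ for all $k$. Let $Z$ be the kernel of $\langle g\rangle\to\langle h\rangle$. The map $f\circ s$ sends $Z$ into the torsion-free group $Q/\Delta_cQ$. It therefore factors through a lifting $s'$ of level $c$ of $\langle h\rangle$.

Put $M=\Delta_cQ/\Delta_{c+1}Q$. The image of $o(s)$ in $H^2(\langle g\rangle,M)$ is the inflation of $o(s')$. This inflation map is injective, because $H^1(Z,M)=\mathrm{Hom}(Z,M)=0$. By Proposition~\ref{prop-obstruction}, $q$ divides the order of $o(s)$.

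Thus $\kappa(G)$ divides the order of $o(s)$ for every lifting $s$ of level $c$. Together with the upper bound, this proves (iii). Since $\kappa(G)>1$, it also shows that $G$ has no lifting of level $c+1$, and hence none of higher level. Theorem~\ref{theo-main} is proved. \qed

\section{Tables}\label{sec-tables}

\subsection{Sylow subgroups of the exceptional groups}

Table~\ref{table-sylow} lists the exceptional groups $W$ of rank at least $3$ and the primes $p\geq5$ dividing $|W|$. The orders and the fields of definition $K$ can be found in~\cite{lt}. The last column gives a proper reflection subgroup taken from the tables of~\cite{taylor}. Its index is prime to $p$, so it contains a conjugate of every element of order $p$.

\begin{table}[ht]
\[
\begin{array}{|c|c|c|c|c|}\hline
W & K & p & p\text{-part of }|W| & \text{reflection subgroup}\\ \hline
G_{23} & \QQ(\sqrt5) & 5 & 5 & I_2(5)\\
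G_{27} & \QQ(\sqrt{-3},\sqrt5) & 5 & 5 & I_2(5)\\
G_{30} & \QQ(\sqrt5) & 5 & 25 & I_2(5)\times I_2(5)\\ \hline
G_{24} & \QQ(\sqrt{-7}) & 7 & 7 & \text{none}\\ \hline
G_{29},\ G_{31} & \QQ(i) & 5 & 5 & A_4\\
G_{32} & \QQ(\sqrt{-3}) & 5 & 5 & \text{none}\\
G_{33},\ G_{34} & \QQ(\sqrt{-3}) & 5 & 5 & A_4\\
G_{34} & \QQ(\sqrt{-3}) & 7 & 7 & A_6\\
G_{35},\ G_{36} & \QQ & 5 & 5 & A_4\\
G_{37} & \QQ & 5 & 25 & A_4\times A_4\\
G_{36},\ G_{37} & \QQ & 7 & 7 & A_6\\ \hline
\end{array}
\]
\caption{Primes $p\geq5$ for the exceptional groups of rank at least $3$}\label{table-sylow}
\end{table}

\subsection{The last level with torsion}

Let $\tau(W)$ be the largest depth of a subgroup of prime order of $W$. By Corollary~\ref{cor-finite}, the group $B/\Delta_kP$ is torsion-free if and only if $k>\tau(W)$. Table~\ref{table-tau} gives $\tau(W)$ for the irreducible groups. In it, $p_r$ denotes the largest prime not exceeding $r$.

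Consider $G(de,e,r)$ with $r\geq2$. An element of prime order $p\leq r$ generates a group of depth at most $p-1$. The permutation matrix of a $p$-cycle attains this bound, by the description of root spaces in the proof of Proposition~\ref{prop-models}. An element of prime order $p>r$ is diagonal. It gives depth $1$ if $d>1$, and depth at most $2$ if $d=1$. This exceeds $p_r-1$ only for the rotations of odd order in the dihedral groups $G(e,e,2)$.

The exceptional groups with $\tau(W)=1$ are those for which $B/[P,P]$ is torsion-free. They were determined by Beck and Marin~\cite[Corollary~12]{bm}. A depth of at least $3$ requires a pair $(W,p)$ from Table~\ref{table-sylow}. As in the proof of Proposition~\ref{prop-models}, a subgroup of order $p$ has depth at most $2$ in the first three rows of that table, depth $3$ for $G_{24}$, and depth $p-1$ in the other rows.

\begin{table}[ht]
\[
\begin{array}{|l|c|}\hline
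W & \tau(W)\\ \hline
\text{groups of rank }1 & 1\\
G(e,e,2),\ e\text{ not a power of }2 & 2\\
\text{all other }G(de,e,r),\ r\geq2 & p_r-1\\ \hline
G_4,\ G_5,\ G_6,\ G_7,\ G_{10},\ G_{11},\ G_{14},\ G_{15},\ G_{18},\ G_{19},\ G_{25},\ G_{26} & 1\\
G_8,\ G_9,\ G_{12},\ G_{13},\ G_{16},\ G_{17},\ G_{20},\ G_{21},\ G_{22},\ G_{23},\ G_{27},\ G_{28},\ G_{30} & 2\\
G_{24} & 3\\
G_{29},\ G_{31},\ G_{32},\ G_{33},\ G_{35} & 4\\
G_{34},\ G_{36},\ G_{37} & 6\\ \hline
\end{array}
\]
\caption{The largest $k$ for which $B/\Delta_kP$ has torsion}\label{table-tau}
\end{table}

\begin{thebibliography}{99}

\bibitem{basak} T.~Basak, \emph{On Coxeter diagrams of complex reflection groups}, Trans. Amer. Math. Soc. 364 (2012); arXiv:0809.2427.

\bibitem{beck} V.~Beck, \emph{Abelianization of subgroups of reflection group and their braid group; an application to cohomology}, arXiv:1003.0719.

\bibitem{bm} V.~Beck and I.~Marin, \emph{Torsion subgroups of quasi-abelianized braid groups}, J. Algebra 558 (2020); arXiv:1709.01853.

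\bibitem{birman} J.~S.~Birman, \emph{Braids, Links, and Mapping Class Groups}, Ann. of Math. Studies 82, Princeton University Press, 1974.

\bibitem{brown} K.~S.~Brown, \emph{Cohomology of Groups}, Graduate Texts in Math. 87, Springer, 1982.

\bibitem{fr} M.~Falk and R.~Randell, \emph{The lower central series of a fiber-type arrangement}, Invent. Math. 82 (1985).

\bibitem{ggo1} D.~L.~Gon\c{c}alves, J.~Guaschi and O.~Ocampo, \emph{A quotient of the Artin braid groups related to crystallographic groups}, J. Algebra 474 (2017); arXiv:1503.04527.

\bibitem{ggo2} D.~L.~Gon\c{c}alves, J.~Guaschi and O.~Ocampo, \emph{Almost-crystallographic groups as quotients of Artin braid groups}, arXiv:1805.11376.

\bibitem{ggo3} D.~L.~Gon\c{c}alves, J.~Guaschi and O.~Ocampo, \emph{Embeddings of finite groups in $B_n/\Gamma_k(P_n)$ for $k=2,3$}, arXiv:1805.11379.

\bibitem{graff} E.~Graff, \emph{Homotopy braid groups are torsion-free}, arXiv:2405.04422.

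\bibitem{lt} G.~I.~Lehrer and D.~E.~Taylor, \emph{Unitary Reflection Groups}, Cambridge University Press, 2009.

\bibitem{ls} P.~Linnell and T.~Schick, \emph{Finite group extensions and the Atiyah conjecture}, J. Amer. Math. Soc. 20 (2007); arXiv:math/0403229.

\bibitem{lofwall} C.~L\"ofwall, \emph{Decomposition theorems for a generalization of the holonomy Lie algebra of an arrangement}, arXiv:1412.3068.

\bibitem{marin1} I.~Marin, \emph{Reflection groups acting on their hyperplanes}, J. Algebra 322 (2009).

\bibitem{marin2} I.~Marin, \emph{Crystallographic groups and flat manifolds from complex reflection groups}, Geom. Dedicata 182 (2016).

\bibitem{ot} P.~Orlik and H.~Terao, \emph{Arrangements of Hyperplanes}, Grundlehren Math. Wiss. 300, Springer, 1992.

\bibitem{ps} S.~Papadima and A.~I.~Suciu, \emph{When does the associated graded Lie algebra of an arrangement group decompose?}, Comment. Math. Helv. 81 (2006); arXiv:math/0309324.

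\bibitem{steinberg} R.~Steinberg, \emph{Differential equations invariant under finite reflection groups}, Trans. Amer. Math. Soc. 112 (1964).

\bibitem{taylor} D.~E.~Taylor, \emph{Simple extensions of reflection subgroups of primitive complex reflection groups}, arXiv:1201.1348.

\end{thebibliography}

\end{document}
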